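# Recovering a local volatility model from American option prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupire's formula recovers the local volatility of a stock from European option prices. Listed options on single stocks are mostly American, and for these no such formula is known. We prove that the prices of out-of-the-money American options, for all strikes and all maturities up to a given horizon, determine a smooth time-inhomogeneous local volatility. The reason is that, in a weighted supremum norm, the early exercise premium is a strict contraction as a function of the European price surface. This also gives stability estimates and a convergent reconstruction.

## 1. Introduction

A local volatility model describes a stock price, under the pricing measure, by
$$
dX_t=(r-q)X_t\,dt+\sigma(t,X_t)X_t\,dW_t,\qquad X_0=x_0, \tag{1.1}
$$
where $r$ is the interest rate and $q$ the dividend yield. The model owes its popularity to the observation of Dupire [11] that $\sigma$ can be read off from today's option prices. If $P(T,K)$ is the price of the European put with maturity $T$ and strike $K$, then
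$$
\sigma^2(T,K)=2\,\frac{P_T+(r-q)KP_K+qP}{K^2P_{KK}}.
$$

Most listed options on single stocks, however, are American. Each pair $(T,K)$ then has its own exercise boundary, which depends on the unknown $\sigma$. No closed equation in $(T,K)$ is known, except in special settings such as that of Carr and Hirsa [7]. Calibration is therefore done approximately. Achdou [1] and Achdou, Indragoby and Pironneau [2] study least squares formulations, and De Marco and Henry-Labordère [10] use short-time asymptotics of the exercise boundary. In practice it is common to subtract an estimate of the early exercise premium and treat what remains as a European price. Burkovska et al. [6] test this "de-Americanization" numerically, and point out that it comes with no theoretical error control. All these methods leave open whether American prices determine the model.

Exact recovery has been achieved for perpetual options in time-homogeneous models, where the pricing equation is an ordinary differential equation. Alfonsi and Jourdain [3] show that perpetual puts determine $\sigma$ below $x_0$ and, if $q>0$, that perpetual calls determine it above $x_0$. Ekström and Hobson [12] invert the put prices by a convex duality which also covers irregular prices. Neither method applies to finite maturities or to a volatility that depends on time.

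In this article we prove the American counterpart of Dupire's uniqueness theorem. The American puts with strikes $K\le x_0$ and the American calls with strikes $K>x_0$, for maturities up to $T^*$, determine $\sigma$ on $[0,T^*]\times(0,\infty)$. We assume that $\sigma$ is smooth, bounded and nondegenerate. The rates and the horizon need not be small, and the candidate volatilities need not be close to each other or to a constant. To our knowledge, uniqueness was not known even near a constant volatility. (If $q=0$, calls are never exercised early, so Dupire's formula applies provided in-the-money calls are also observed. If $r,q>0$, every option carries an early exercise premium.)

Our second contribution is the estimate behind this result. Between any two models, the early exercise premiums differ by at most a fixed fraction $\kappa<1$ of the difference in European prices, in a suitable weighted supremum norm. Hence American and European price surfaces determine each other in a Lipschitz way, and a safeguarded form of repeated de-Americanization converges geometrically to the exact answer.

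The key idea is to weight Dupire's equation by the probability that the option has not been exercised, given the current stock price. At time $s$ before maturity, the exercise boundary lies at a distance at least of order $\sqrt{s\log(1/s)}$ from the strike. This exceeds the fluctuations of a diffusion, as in Petrovsky's test [20]. A path conditioned to end at the strike therefore escapes exercise with a probability $h$ that is bounded away from zero. A change in the model changes the American price by $h$ times the change in the corresponding European price, plus a remainder which involves only European prices of shorter maturity. Most of the work goes into bounding this remainder without losing derivatives, uniformly over short maturities and extreme strikes.

## 2. The forward problem

Let $r,q\ge0$ be constants and put $\mu=r-q$. We choose units so that $x_0=1$ and $T^*=1$. With $a(t,y)=\frac12\sigma^2(t,e^y)$, the process $Y=\log X$ solves
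$$
dY_t=(\mu-a(t,Y_t))\,dt+\sqrt{2a(t,Y_t)}\,dW_t,\qquad Y_0=0 .
$$

**Hypothesis 2.1.** The function $a$ belongs to $C^4([0,1]\times\mathbb R)$. For some $\Lambda\ge1$ we have $a\ge1/\Lambda$, and $a$ and its partial derivatives of order at most four are bounded by $\Lambda$.

We write $\mathcal A_\Lambda$ for the class of such functions. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $\Lambda,r,q$, and on the parameters $\varepsilon$ and $\gamma$ where these occur. In particular, they do not depend on the strike or the maturity.

For the process started from $y$ at time $t$, the exponential martingale inequality gives
$$
\mathbb P\Big(\sup_{t\le u\le t+s}|Y_u-y|\ge z\Big)\le Ce^{-cz^2/s},\qquad z\ge0. \tag{2.1}
$$
The transition density satisfies Aronson's bounds [4],
$$
cs^{-1/2}e^{-C(y'-y)^2/s}\le p(t,y;t+s,y')\le Cs^{-1/2}e^{-c(y'-y)^2/s}. \tag{2.2}
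$$
We write $p(t,y)$ for the density of $Y_t$ when $Y_0=0$.

For a log-strike $k$, let $g_k(x)=(e^k-x)^+$ if $k\le0$ and $g_k(x)=(x-e^k)^+$ if $k>0$. For $(T,k)\in(0,1]\times\mathbb R$, the American price, the European price and the early exercise premium are
$$
A_a(T,k)=\sup_{\tau\le T}\mathbb E[e^{-r\tau}g_k(X_\tau)],\qquad E_a(T,k)=\mathbb E[e^{-rT}g_k(X_T)],\qquad \Pi_a=A_a-E_a,
$$
where $\tau$ ranges over stopping times.

Calls reduce to puts by a change of numeraire; see Schroder [21]. Under the measure with density process $e^{-\mu t}X_t$, the process $1/X$ follows the model with coefficient $\check a(t,y)=a(t,-y)$ and with $r$ and $q$ interchanged. Hence, for American and European options alike,
$$
\mathrm{Call}_{a,r,q}(T,k)=e^k\,\mathrm{Put}_{\check a,q,r}(T,-k). \tag{2.3}
$$
From (2.1) and (2.3) we get
$$
0\le E_a(T,k)\le A_a(T,k)\le Ce^{k/2-ck^2/T}. \tag{2.4}
$$

Let $P(t,y)$ be the European put price with maturity $t$ and log-strike $y$. Then $P_{yy}-P_y=e^{y-rt}p$, and Dupire's equation reads $\mathcal D_aP=0$, where
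$$
\mathcal D_au=u_t-a(u_{yy}-u_y)+\mu u_y+qu. \tag{2.5}
$$
Given $a_1,a_2\in\mathcal A_\Lambda$, we use subscripts $1$ and $2$ for the two models and put
$$
w=E_1-E_2 .
$$
By put–call parity, $w=P_1-P_2$ for all strikes. Thus $w$ is $C^{1,2}$ and tends to zero uniformly as $t\downarrow0$. It is bounded by (2.4), and it satisfies
$$
\mathcal D_{a_1}w=(a_1-a_2)\,e^{y-rt}p_2 . \tag{2.6}
$$

We shall also need the drift of $Y$ in reversed time,
$$
\beta=2a\,p_y/p+2a_y+a-\mu .
$$
Upper bounds of the following kind are classical; see Sheu [22]. We need a lower bound as well.

**Lemma 2.2.** *There are constants $c_0,C_0>0$ such that, for $0<t\le1$,*
$$
|\beta(t,y)|\le C_0\Big(\frac1{\sqrt t}+\frac{|y|}t\Big)\quad(y\in\mathbb R),\qquad\quad \beta(t,y)\ge c_0\frac{|y|}t-\frac{C_0}{\sqrt t}\quad(y\le0).
$$

*Proof.* See Appendix A.1. ∎

## 3. The inverse problem

**Theorem 3.1.** *Let $a_1$ and $a_2$ satisfy Hypothesis 2.1. If $A_1(T,k)=A_2(T,k)$ for all $(T,k)\in(0,1]\times\mathbb R$, then $a_1=a_2$.*

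*Example.* If a model satisfying Hypothesis 2.1 gives every out-of-the-money American option its Black–Scholes price, for one fixed volatility, then it is the Black–Scholes model.

For $\gamma,\lambda>0$ and a function $u$ on $(0,1]\times\mathbb R$, define
$$
\rho(t,y)=\exp\Big(\lambda t+\frac y2-\gamma\frac{y^2}t\Big),\qquad \|u\|=\sup\frac{|u|}{\rho}.
$$
By (2.4), the norms of $A_a$, $E_a$ and $\Pi_a$ are bounded uniformly over $\mathcal A_\Lambda$ when $\gamma$ is small.

**Theorem 3.2.** *There exist $\gamma_0>0$ and $\kappa\in(0,1)$, depending only on $\Lambda,r,q$, with the following property. For each $\gamma\in(0,\gamma_0]$ there is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and all $a_1,a_2\in\mathcal A_\Lambda$,*
$$
\|\Pi_1-\Pi_2\|\le\kappa\,\|E_1-E_2\|<\infty. \tag{3.1}
$$

*Proof of Theorem 3.1.* Choose $\Lambda$ so that $a_1,a_2\in\mathcal A_\Lambda$. If $A_1=A_2$, then $w=\Pi_2-\Pi_1$, so $\|w\|\le\kappa\|w\|$ and $w=0$. Since $p_2>0$, equation (2.6) gives $a_1=a_2$. ∎

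The next three sections prove Theorem 3.2. We first study the exercise boundary of a put in one model. We then study the probability of avoiding that boundary in a second model, and finally compare the two prices.

## 4. The exercise boundary

In this section $r>0$. Fix $a\in\mathcal A_\Lambda$, a maturity $T\le1$ and a strike $K=e^k$. From now on, **$s$ stands for $T-t$**.

Let $V(t,y)$ be the value of the American put at time $t$ when $Y_t=y$. We use the following standard facts [16, 17]. The function $V$ is continuous, and the first time at which $V$ equals the payoff is optimal. Where $V$ exceeds the payoff, it is a classical solution of the pricing equation. Moreover, $V$ is convex in $x=e^y$; see [13, 15]. (Dividends do not affect this. The martingale diffusion $e^{-\mu t}X_t$ preserves convexity, so Bermudan values and their limit are convex.)

Put $U=V-K+e^y$. As a function of $x$ it is convex, with $0\le U\le x$, and hence nondecreasing. So for $t<T$ the exercise region is $\{y\le b(t)\}$ for some $b(t)\in[-\infty,k)$. On $\Omega=\{0<t<T,\ y>b(t)\}$ define
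$$
D=e^{-y}U_y,\qquad \Gamma=D_y=e^{-y}(V_{yy}-V_y),
$$
and set $D=\Gamma=0$ for $y\le b(t)$. Since $V$ is convex and bounded, we have $\Gamma\ge0$, $0\le D\le1$ and $D(t,\infty)=1$. In $\Omega$ the pricing equation is
$$
V_t+ae^y\Gamma+\mu V_y-rV=0. \tag{4.1}
$$
Interior regularity allows us to differentiate it twice, which gives
$$
D_t+(aD_y)_y+(a+\mu)D_y+q(1-D)=0,\qquad\quad \mathcal D_a^*\Gamma=0. \tag{4.2}
$$
Here $\mathcal D_a^*\varphi=-\varphi_t-(a\varphi)_{yy}-((a+\mu)\varphi)_y+q\varphi$ is the formal adjoint of Dupire's operator.

Define
$$
\omega(s)=\sqrt{s\log(e/s)},\qquad \Psi_\alpha(t,y)=\mathbf 1_{\{y\le k\}}+s^{-1/2}e^{-\alpha(y-k)^2/s}.
$$
Note that $\omega$ is increasing on $(0,1]$.

**Proposition 4.1.** *There are $\nu,\alpha\in(0,1]$, depending only on $\Lambda,r,q$, such that the following hold.*

*(i) $k-C\le b(t)\le k-2\nu\omega(s)$ for $0\le t<T$.*

*(ii) The boundary $b$ is locally Lipschitz on $[0,T)$. For each $\varepsilon\in(0,\frac12]$ we have $|b'(t)|\le Cs^{-1/2-\varepsilon}$ almost everywhere.*

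*(iii) $\Gamma+(1-D)\le C\Psi_{8\alpha}$ in $\Omega$.*

*(iv) $D$ is continuous on $(0,T)\times\mathbb R$, so that $\Gamma(t,\cdot)$ is a probability density. The mass it gives to*
$$
I(t)=[k-\nu\omega(s),\,k+\nu\omega(s)]
$$
*tends to one as $t\uparrow T$.*

The rate $\omega$ is due to Barles et al. [5], and to Chevalier [8] for local volatility. The rescaling of time used below is a standard device [16], and De Angelis and Stabile [9] obtain Lipschitz boundaries from probabilistic formulas for the derivatives of $V$. We need uniform constants and an almost sharp exponent in (ii), so we give a full proof.

*Proof. Step 1: formulas for the derivatives.* Fix $(t,y)\in\Omega$. Rescale $[t,T]$ to $[0,1]$ by solving
$$
dZ_u=s(\mu-a)\,du+\sqrt{2sa}\,dW_u,\qquad Z_0=y,
$$
where $a$ is evaluated at $(T-s+su,Z_u)$. The derivatives $\xi=\partial_yZ$ and $\eta=\partial_sZ$ exist in every $L^m$, uniformly in $u$, and solve the differentiated equations [17, Section 2.8]. In particular, $\xi$ is positive and $\sup_u\xi_u$ has bounded moments. The process
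$$
R_u=\Big(\frac{Z_u-y}{\sqrt s},\ \sqrt s\,\eta_u,\ \frac{\log\xi_u}{\sqrt s},\ e^{Z_u-y}-1\Big)
$$
starts at zero, and its drift and diffusion coefficients are bounded by $C(1+|R_u|)$. By the Burkholder–Davis–Gundy and Gronwall inequalities, every stopping time $\theta\le1$ satisfies
$$
\mathbb E\sup_{u\le\theta}|R_u|^m\le C_m\,\mathbb E\theta,\qquad m\ge2. \tag{4.3}
$$

Let $\theta$ now be the optimal time in the rescaled clock, so that $\mathbb E\theta>0$, and let $H=\{\theta=1,\ Z_1>k\}$. Keep $\theta$ and $H$ fixed, and regard
$$
J(s,y)=\mathbb E\big[e^{-rs\theta}(K-e^{Z_\theta})\mathbf 1_{H^c}\big] \tag{4.4}
$$
as a function of the parameters. It is bounded above by $V(T-s,y)$, with equality at the chosen point. The two functions therefore have the same first derivatives there.

For a process $F$ and $j=0,1$, put
$$
M[F]=\mathbb E\Big[e^{-rs+Z_1}F_1\mathbf 1_H+sq\int_0^\theta e^{-rsu+Z_u}F_u\,du\Big],
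$$
$$
G=\mathbb E[e^{-rs}(e^{Z_1}-K)\mathbf 1_H],\qquad B_j=\mathbb E\int_0^\theta u^je^{-rsu}(qe^{Z_u}-rK)\,du .
$$
Dynkin's formula gives $J-K+e^y=G+sB_0$ for all values of the parameters. Hence, at the chosen point,
$$
U=G+sB_0,\qquad U_y=M[\xi],\qquad -U_t=M[\eta]-rG+B_0-rsB_1. \tag{4.5}
$$
Since $U\ge0$, the first identity yields
$$
M[1]\ge rsK\,\mathbb E\int_0^\theta e^{-rsu}\,du\ge csK\,\mathbb E\theta. \tag{4.6}
$$
We also have $e^{Z_u}\le e^y(2+|R_u|^2)$. So for $y\le k$, (4.3) gives
$$
M[|R|^m]\le C_mK\,\mathbb E\theta\quad(m\ge2),\qquad |B_j|\le CK\,\mathbb E\theta. \tag{4.7}
$$

*Step 2: proof of (i).* If $y\le k-1$, then $\mathbf 1_H\le s|R_\theta|^2$, and (4.3) gives $M[1]\le Cse^y\,\mathbb E\theta$. Comparison with (4.6) shows that $y\ge k-C$. Thus $b(t)\ge k-C$ for $t>0$, and also for $t=0$ by continuity of $U$.

At $y=b(t)$, holding the option to maturity is no better than exercising it. By put–call parity, $e^{-rs}\mathbb E(e^{Z_1}-K)^+\le rKs$. On the other hand, (2.2) gives
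$$
\mathbb E(e^{Z_1}-K)^+\ge K\sqrt s\;\mathbb P(Z_1\ge k+\sqrt s)\ge cK\sqrt s\,e^{-C(k-b(t))^2/s}.
$$
Hence $k-b(t)\ge c\,\omega(s)$ for $s\le s_0$, where $s_0$ is a constant. For $s>s_0$, the option is worth at least as much as the one with maturity $t+s_0$. Therefore $k-b(t)\ge c\,\omega(s_0)$, and (i) follows.

*Step 3: proof of (ii).* Let $b(t)<y\le k$. Splitting according to whether $|R|\le s^{-\varepsilon}$, and using (4.7) and (4.6), we find
$$
M[|R|]\le s^{-\varepsilon}M[1]+s\,M[|R|^{1+1/\varepsilon}]\le Cs^{-\varepsilon}M[1].
$$
Jensen's inequality then gives
$$
U_y=M[\xi]\ge M[1]\exp\big(-\sqrt s\,M[|R|]/M[1]\big)\ge cM[1].
$$
On $H$ we have $0\le e^{Z_1}-K\le e^{Z_1}(Z_1-y)$, so $0\le G\le\sqrt s\,M[|R|]$. Furthermore,
$$
|M[\eta]|\le s^{-1/2}M[|R|],\qquad |B_0|\le (U+G)/s,\qquad s|B_1|\le CM[1].
$$
Inserting these bounds in (4.5), we obtain
$$
|U_t|\le C_1s^{-1/2-\varepsilon}U_y+U/s,\qquad b(t)<y\le k. \tag{4.8}
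$$
Fix $t_0\in[0,T)$ and let $y(t)=b(t_0)-C_1\big|\int_{t_0}^t(T-u)^{-1/2-\varepsilon}du\big|$. The continuous function $f(t)=U(t,y(t))$ vanishes at $t_0$. By (4.8), wherever $f>0$ its derivative in the direction away from $t_0$ is at most $f/(T-t)$. Gronwall's inequality gives $f\equiv0$, that is, $b(t)\ge y(t)$. Since $t_0$ is arbitrary, this proves (ii).

*Step 4: proof of (iii) and (iv).* Suppose first that $y>k$. On $H^c$ we have $Z_\theta\le k$. Differentiating (4.4), and using the Cauchy–Schwarz inequality and (2.1), we get
$$
V+|V_y|+\sqrt s\,|V_t|\le CK\,\mathbb P(\min_uZ_u\le k)^{1/2}\le CKe^{-c(y-k)^2/s}.
$$
Hence $1-D=-e^{-y}V_y\le Ce^{-c(y-k)^2/s}$, and (4.1) gives (iii) for $y>k$.

Suppose next that $b(t)<y\le k$. Then $\mathbb P(H)\le Ce^{-c(y-k)^2/s}$, and in the same way (4.5) and (4.7) give
$$
|V_t|\le CK\big(1+s^{-1/2}e^{-c(y-k)^2/s}\big),\qquad D\le C\big(s+e^{-c(y-k)^2/s}\big).
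$$
Since $V\le K$, $|V_y|\le e^y$ and $e^y\ge cK$, (iii) again follows from (4.1).

For such $y$ we also have $D=e^{-y}M[\xi]\le C(\mathbb E\theta)^{1/2}$, because $\mathbf 1_H\le\theta$. As $b$ is locally Lipschitz and the diffusion is nondegenerate, $\mathbb E\theta\to0$ when $(t,y)$ approaches a point of the graph of $b$ before maturity. Thus $D$ is continuous. Finally, the bounds on $D$ and $1-D$ show that, as $t\uparrow T$, the values of $D$ at the left and right endpoints of $I(t)$ tend to $0$ and $1$. ∎

## 5. Surviving until maturity

Let $k\le0$, and let $b$ be the boundary of Section 4. In this section $Y$ starts at zero and follows an arbitrary model $a\in\mathcal A_\Lambda$, not necessarily the one that produced $b$. Put
$$
\tau=\inf\{t<T:Y_t\le b(t)\}\wedge T .
$$
By the time reversal theorem of Haussmann and Pardoux [14], given $Y_t=y$ the process $\hat Y_v=Y_{T-v}$, $s\le v<T$, has the law of the solution of
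$$
d\hat Y_v=\beta(T-v,\hat Y_v)\,dv+\sqrt{2a(T-v,\hat Y_v)}\,d\hat W_v,\qquad \hat Y_s=y. \tag{5.1}
$$
On compact subintervals of $[s,T)$ the coefficients are locally Lipschitz and, by Lemma 2.2, of linear growth. For $0<t<T$ define
$$
h(t,y)=\mathbb P\big(\hat Y_v>b(T-v)\text{ for all }v\in[s,T)\big).
$$
Since $b(0)<0=Y_0$, we have $h(t,Y_t)=\mathbb P(\tau>t\mid Y_t)$.

Solutions of (5.1) are ordered by their starting points, so $h$ is nondecreasing in $y$. It vanishes for $y\le b(t)$. By the strong Markov property it is a classical solution of
$$
h_t=ah_{yy}+\beta h_y\qquad\text{in }\Omega . \tag{5.2}
$$
It is continuous across the graph of $b$, because $b$ is locally Lipschitz. In particular, $h_y\ge0$ and $\int h_y\,dy\le1$.

**Lemma 5.1.** *There is $\delta_0\in(0,\frac12]$, depending only on $\Lambda,r,q$, with the following property. Let $N\ge0$, and let $(Z_v)_{s\le v<T}$ be a continuous Itô process with $Z_s\ge k-\nu\omega(s)$ and squared diffusion coefficient at most $2\Lambda$. Suppose that its drift is at least $N-C_0(T-v)^{-1/2}$ whenever $Z_v\le k$. Let $\zeta=\inf\{v:Z_v\le k-2\nu\omega(v)\}$, with $\inf\emptyset=\infty$. Then*
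$$
\mathbb P(\zeta\le v)\le Cv^{\delta_0}\quad(0<v\le1),\qquad\quad \mathbb P(\zeta<\infty)\le CN^{-\delta_0/2}.
$$

*Proof.* Let $\mathcal M$ be the martingale part of $Z$, with $\mathcal M_s=0$. On $\{\zeta<\infty\}$, let $\zeta'$ be the last time before $\zeta$ at which $Z=k-\nu\omega(s)$, and put $\Delta=\zeta-\zeta'$. We have $Z\le k$ on $[\zeta',\zeta]$ and $Z_{\zeta'}-Z_\zeta\ge\nu\omega(\zeta)$. Therefore
$$
\mathcal M_{\zeta'}-\mathcal M_\zeta\ge\nu\omega(\zeta)+N\Delta-2C_0\sqrt\Delta. \tag{5.3}
$$
If $v$ is small and $v/2<\zeta\le v$, then (5.3) forces $|\mathcal M|$ to reach $c\sqrt{v\log(1/v)}$ by time $v$. By the exponential martingale inequality, this has probability at most $2v^{\delta_0}$ for some $\delta_0\in(0,\frac12]$. Summing over $v,v/2,v/4,\dots$ proves the first bound for small $v$. For other $v$ it is trivial.

For the second bound we may assume $N\ge1$. Let $S$ be $2C_0$ plus the $\frac13$-Hölder seminorm of $\mathcal M$. Kolmogorov's criterion gives $\mathbb ES^2\le C$. By (5.3),
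$$
\nu\omega(\zeta)\le S\Delta^{1/3}-N\Delta\le S^{3/2}N^{-1/2}.
$$
If $N^{-1/2}<\zeta<\infty$, then $\omega(\zeta)\ge N^{-1/4}$, and so $S^{3/2}\ge\nu N^{1/4}$. This has probability at most $CN^{-1/4}$. It remains to add the first bound with $v=N^{-1/2}$. ∎

**Proposition 5.2.** *There are $h_0>0$ and $\delta\in(0,\frac12]$, depending only on $\Lambda,r,q$, such that for $0<t<T$:*

*(i) $h(t,y)\ge h_0$ for $y\in I(t)$;*

*(ii) $\displaystyle\int\Psi_\alpha(t,y)\,h_y(t,y)\,dy\le Cs^{-1/2+\delta}$.*

*Proof.* Let $y\in I(t)$. Since $k\le0$, Lemma 2.2 shows that Lemma 5.1 applies to $\hat Y$ with $N=c_0|k|/T$. By Proposition 4.1(i), $\hat Y$ cannot meet the boundary before time $\zeta$.

(i) Choose a constant $N_1$ for which the second bound of Lemma 5.1 is at most $\frac12$. Let $\mathbb Q$ be the Girsanov measure which adds $N_1$ to the drift of $\hat Y$. The Girsanov kernel is bounded, so
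$$
\tfrac12\le\mathbb Q(\zeta=\infty)\le\mathbb E[(d\mathbb Q/d\mathbb P)^2]^{1/2}\,\mathbb P(\zeta=\infty)^{1/2}\le C\,h(t,y)^{1/2}.
$$

(ii) We claim that the oscillation of $h(t,\cdot)$ on $I(t)$ is at most $Cs^{\delta_0/8}$. We may assume $s\le\frac14$. There are three cases.

If $T\le2\sqrt s$, then the first bound of Lemma 5.1 gives $1-h\le CT^{\delta_0}\le Cs^{\delta_0/2}$ on $I(t)$.

If $|k|/T\ge s^{-1/4}$, then the second bound gives $1-h\le Cs^{\delta_0/8}$ on $I(t)$.

In the remaining case put $t_1=T-\sqrt s$. For $t_1<u<T$, let $\tilde h(u,y)$ be the probability that the reversed process started from $(u,y)$ stays above the boundary during the calendar times $(0,t_1]$. On $I(t)$ we have
$$
0\le\tilde h(t,y)-h(t,y)\le\mathbb P(\zeta\le\sqrt s)\le Cs^{\delta_0/2}.
$$
The function $\tilde h$ takes values in $[0,1]$ and solves (5.2) on the whole strip $(t_1,T)\times\mathbb R$. In this strip $u\ge T/2\ge\sqrt s$. Hence Lemma 2.2 gives $|\beta|\le Cs^{-1/4}$ within distance $s^{1/4}$ of $I(t)$. Since $t-t_1\ge\sqrt s/2$, the interior gradient estimate at scale $s^{1/4}$ gives $|\tilde h_y(t,\cdot)|\le Cs^{-1/4}$ on $I(t)$. So $\tilde h(t,\cdot)$ oscillates by at most $Cs^{-1/4}\omega(s)\le Cs^{1/8}$ there, and the claim follows.

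Outside $I(t)$ we have $e^{-\alpha(y-k)^2/s}\le s^{\alpha\nu^2}$. Since $h_y\ge0$ and $\int h_y\,dy\le1$,
$$
\int\Psi_\alpha h_y\,dy\le1+s^{-1/2}\big(Cs^{\delta_0/8}+s^{\alpha\nu^2}\big).
$$
This is (ii) with $\delta=\min(\delta_0/8,\alpha\nu^2)$. ∎

## 6. Comparing two models

Let $a_1,a_2\in\mathcal A_\Lambda$, $r>0$ and $k\le0$. We take $V,D,\Gamma,b,\Omega$ from the first model, and $Y,\tau,h,\beta$ from the second. The remainder mentioned in the Introduction is controlled by the following measure on $(0,T)\times\mathbb R$:
$$
d\mathfrak m=\big[(|h_t|+|h_{yy}|+h_y)\Gamma+h_y|\Gamma_y|\big]\mathbf 1_\Omega\,dy\,dt+(h_y\Gamma)(t,b(t)+)\,\delta_{b(t)}(dy)\,dt .
$$
The next lemma shows that the boundary values exist, and bounds $\mathfrak m$ locally. Put $Q=(-\frac12,\frac12)\times(-1,1)$ and $Q^*=(-1,1)\times(-9,9)$.

**Lemma 6.1.** *Let $g$ be a $1$-Lipschitz function on $(-1,1)$, and let $O=\{(t,y)\in Q^*:y>g(t)\}$. Suppose that $u$ is continuous on $Q^*$, vanishes outside $O$, and is a classical solution in $O$ of*
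$$
\pm u_t=\mathsf a\,u_{yy}+\mathsf b\,u_y+F .
$$
*Assume that $1/L\le\mathsf a\le L$, that $\mathsf a$ is $L$-Lipschitz, that $|\mathsf b|\le L$, and that $F$ is bounded. Then $u_y$ extends continuously from $O$ to the part of the graph of $g$ in $Q$, and*
$$
\sup_{Q\cap O}|u_y|+\iint_{Q\cap O}(|u_t|+|u_{yy}|)\le C_L\Big(\iint_O|u_y|+\sup_O|F|\Big).
$$

*Proof.* See Appendix A.2. ∎

**Proposition 6.2.** *If $0<\gamma\le\alpha/3$ and $\lambda\ge1$, then*
$$
\int\rho\,d\mathfrak m\le C\lambda^{-\delta/2}\rho(T,k),
$$
*where $C$ does not depend on $\lambda$.*

*Proof. Step 1: a local bound.* Take $\varepsilon=\delta/2$ in Proposition 4.1(ii). For $z=(t,y)\in(0,T)\times\mathbb R$ define
$$
\ell=\ell(z)=c_*\big(t^{-1/2}+|y|/t+s^{-1/2-\delta/2}\big)^{-1},
$$
where $c_*\le\frac12$ is a small constant. Let $Q(z)$ and $Q^*(z)$ be the images of $Q$ and $Q^*$ under $(t',y')\mapsto(t+\ell^2t',\,y+\ell y')$.

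Since $\ell^2\le\min(t,s)/4$, the quantities $t$ and $s$ vary by a factor of at most $\frac53$ on $Q^*(z)$, and $\ell$ varies by a bounded factor. So does $\rho_0(t,y)=e^{y/2-\gamma y^2/t}$, because $|\partial_y\log\rho_0|\le C/\ell$ and $|\partial_t\log\rho_0|\le C/\ell^2$. Since $\ell\le\sqrt s$, we also have
$$
\bar\Psi:=\sup_{Q^*(z)}\Psi_{8\alpha}\le C\inf_{Q^*(z)}\Psi_{2\alpha}.
$$

On $Q^*(z)$ we have $\ell|\beta|\le C$ by Lemma 2.2, and $\ell|b'|\le1$ if $c_*$ is small enough. After rescaling, Lemma 6.1 therefore applies to $h$ and to $D$, by (5.2) and (4.2). Write $\Sigma=\iint_{Q^*(z)}h_y$. With all suprema and integrals restricted to $\Omega$, and using Proposition 4.1(iii), we get
$$
\sup_{Q(z)}h_y\le C\ell^{-3}\Sigma,\qquad\iint_{Q(z)}(|h_t|+|h_{yy}|)\le C\ell^{-1}\Sigma,\qquad\iint_{Q(z)}|\Gamma_y|\le C\ell^2\bar\Psi .
$$
Since $\Gamma\le C\bar\Psi$ on $Q(z)$ and this box has duration $\ell^2$, it follows that $\mathfrak m(Q(z))\le C\ell^{-1}\bar\Psi\,\Sigma$. Consequently,
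$$
\int_{Q(z)}\frac{\rho}{\rho(T,k)}\,d\mathfrak m\le C\iint_{Q^*(z)}\Theta,\qquad\text{where }\ \Theta=e^{-\lambda s/2}\frac{\rho_0}{\rho_0(T,k)}\,\ell^{-1}\Psi_{2\alpha}\,h_y. \tag{6.1}
$$

*Step 2: summation.* Since $\ell$ varies by a bounded factor on each box, every point $z'$ satisfies
$$
\int\mathbf 1_{\{z'\in Q(z)\}}\,\ell(z)^{-3}\,dz\ge c,\qquad\int\mathbf 1_{\{z'\in Q^*(z)\}}\,\ell(z)^{-3}\,dz\le C .
$$
Multiplying (6.1) by $\ell(z)^{-3}$ and integrating over $z$ gives
$$
\int\rho\,d\mathfrak m\le C\rho(T,k)\iint_\Omega\Theta. \tag{6.2}
$$

*Step 3: the weight.* Put $d=(y-k)^+$. Since $k\le0$, we have $|k|\le|y|+d$. The Cauchy–Schwarz inequality gives $k^2/T\le y^2/(t+s/2)+2d^2/s$, and hence
$$
\frac{y^2}t-\frac{k^2}T\ge\frac{sy^2}{2tT}-\frac{2d^2}s .
$$
Together with $(y-k)/2\le C+\gamma d^2/s$, this yields
$$
\frac{\rho_0(t,y)}{\rho_0(T,k)}\le C\exp\Big(-\frac{\gamma sy^2}{2tT}\Big)\exp\Big(\frac{3\gamma d^2}s\Big).
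$$
The first exponential absorbs the term $|y|/t$ in $\ell^{-1}$, because
$$
\frac{|y|}t\exp\Big(-\frac{\gamma sy^2}{2tT}\Big)\le C\sqrt{\frac T{ts}}\le C(t^{-1/2}+s^{-1/2}).
$$
The second satisfies $e^{3\gamma d^2/s}\Psi_{2\alpha}\le\Psi_\alpha$. By Proposition 5.2(ii), therefore,
$$
\iint_\Omega\Theta\le C\int_0^Te^{-\lambda s/2}\big(t^{-1/2}s^{-1/2+\delta}+s^{-1+\delta/2}\big)\,dt\le C\big(\lambda^{-\delta}+\lambda^{-\delta/2}\big).
$$
For the first term we used $s^\delta e^{-\lambda s/2}\le C\lambda^{-\delta}$ and $\int_0^T(ts)^{-1/2}dt=\pi$. The result now follows from (6.2). ∎

*Proof of Theorem 3.2.* Consider first a put, so that $k\le0$. If $r=0$, then $(K-X_t)^+$ is a submartingale and both premiums vanish. Suppose therefore that $r>0$.

The exercise rule $\tau$ of the first model is admissible in the second, and $V(\tau,Y_\tau)$ equals the payoff. Itô's formula and (4.1) give
$$
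A_2(T,k)\ge\mathbb E[e^{-r\tau}V(\tau,Y_\tau)]=A_1(T,k)-\mathbb E\int_0^\tau e^{Y_t-rt}\big((a_1-a_2)\Gamma\big)(t,Y_t)\,dt .
$$
Localization is justified because $V$ is bounded and $\Gamma\le Cs^{-1/2}$. Conditioning on $Y_t$ and using (2.6), we obtain
$$
A_1(T,k)-A_2(T,k)\le\iint_\Omega(\mathcal D_{a_1}w)\,h\,\Gamma\,dy\,dt, \tag{6.3}
$$
where the integral converges absolutely.

We claim that, for $0<t_1<t_2<T$,
$$
\bigg|\int_{t_1}^{t_2}\!\!\int(\mathcal D_{a_1}w)\,h\Gamma\,dy\,dt-\Big[\int wh\Gamma\,dy\Big]_{t=t_1}^{t=t_2}\bigg|\le C\int|w|\,d\mathfrak m. \tag{6.4}
$$
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi=h\,\chi(n(y-b(t)))$. Since $\mathcal D^*_{a_1}\Gamma=0$,
$$
\mathcal D_{a_1}^*(\varphi\Gamma)=-\big(\varphi_t+a_1\varphi_{yy}+(a_1+\mu+2\partial_ya_1)\varphi_y\big)\Gamma-2a_1\varphi_y\Gamma_y .
$$
Integrate by parts with $\varphi$ in place of $h$. There is no contribution from $y=\infty$. Indeed, $w$ is bounded and $\int h_y\,dy\le1$, while $\Gamma$ and $\Gamma_y$ tend to zero there, uniformly on $[t_1,t_2]$, by Proposition 4.1(iii) and interior estimates.

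The terms in which no derivative falls on $\chi$ contribute at most $C\int|w|\,d\mathfrak m$. The other terms are supported in the layer $0<y-b(t)\le2/n$. Let $\bar h_n(t)$ be the supremum of $h_y(t,\cdot)$ over this layer, so that $h\le2\bar h_n/n$ there. These terms are then bounded by
$$
C|w|\,\bar h_n\big(n\Gamma+(1+|b'|)\Gamma+|\Gamma_y|\big).
$$
By Lemma 6.1, $h_y$ and $\Gamma$ are continuous up to the boundary and $\Gamma_y$ is integrable near it. As $n\to\infty$, the term $n\Gamma$ therefore contributes at most $C$ times the integral of $|w|$ against the boundary part of $\mathfrak m$, and the rest tends to zero. This proves (6.4).

Now let $t_1\downarrow0$ and $t_2\uparrow T$. The term at $t_1$ tends to zero, because $\int h\Gamma\,dy\le1$ and $w(t_1,\cdot)\to0$ uniformly. At $t_2$, the probability density $\Gamma$ concentrates on $I(t_2)$, by Proposition 4.1(iv). This interval shrinks to $k$, and $h_0\le h\le1$ on it. Since $w$ is bounded and continuous,
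$$
\limsup_{t\uparrow T}\int wh\Gamma\,dy\le w(T,k)+(1-h_0)|w(T,k)| .
$$
Subtracting $w(T,k)$ from both sides of (6.3), and using (6.4) and Proposition 6.2, we find
$$
(\Pi_1-\Pi_2)(T,k)\le(1-h_0)|w(T,k)|+C\lambda^{-\delta/2}\|w\|\,\rho(T,k).
$$
Interchanging the two models gives the same bound for $\Pi_2-\Pi_1$. For large $\lambda$, and all $T\le1$ and $k\le0$, we conclude that
$$
|\Pi_1-\Pi_2|(T,k)\le(1-h_0/2)\,\|w\|\,\rho(T,k).
$$

For $k>0$, apply this to $\check a_1$ and $\check a_2$ with $r$ and $q$ interchanged. By (2.3), $w(t,y)=e^y\check w(t,-y)$. Since also $\rho(t,y)=e^y\rho(t,-y)$, we have $\|\check w\|=\|w\|$, and the same inequality follows for calls. Take the less favourable constants from the two cases, with $\gamma_0$ also smaller than the constant $c$ in (2.4). This completes the proof. ∎

## 7. Extensions

Throughout this section, $\gamma$, $\lambda$ and $\kappa$ are as in Theorem 3.2, and $a_1,a_2\in\mathcal A_\Lambda$.

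### 7.1. Stability

**Corollary 7.1.** *We have*
$$
(1-\kappa)\|E_1-E_2\|\le\|A_1-A_2\|\le(1+\kappa)\|E_1-E_2\| .
$$
*Moreover, for each compact set $S\subset(0,1]\times\mathbb R$ and each $\vartheta\in(0,\frac12)$,*
$$
\sup_S|a_1-a_2|\le C_{S,\vartheta}\,\Big(\sup_{T,k}|A_1-A_2|\Big)^{\vartheta}.
$$

*Proof.* The first statement is (3.1) and the triangle inequality.

For the second, let $F=\mathcal D_{a_1}w$. By (2.6), (2.2) and Schauder estimates, $F_t$, $F_y$ and $F_{yy}$ are bounded near $S$, uniformly over $\mathcal A_\Lambda$. Given $(t,y)\in S$ and a small $l>0$, rescale a fixed smooth bump function to obtain $\varphi$ of integral one, supported in $(t-l^2,t)\times(y-l,y+l)$ and symmetric about $y$. Then
$$
|F(t,y)|\le\Big|\iint w\,\mathcal D^*_{a_1}\varphi\Big|+C_Sl^2\le C_S\big(l^{-2}\|w\|+l^2\big).
$$
Optimizing over $l$, and using the lower bound on $p_2$, gives $\sup_S|a_1-a_2|\le C_S\|A_1-A_2\|^{1/2}$.

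Finally, put $\Delta=\sup|A_1-A_2|$. By (2.4), $|A_1-A_2|\le\Delta^{2\vartheta}(Ce^{-ck^2/T})^{1-2\vartheta}$. If $\gamma$ is chosen small enough in terms of $\vartheta$, this gives $\|A_1-A_2\|\le C_\vartheta\Delta^{2\vartheta}$. ∎

### 7.2. Constructing the model

Let $A$ be the observed American prices. A natural procedure is to compute the premium in a trial model, subtract it from $A$, obtain a new model from Dupire's formula, and repeat. By Theorem 3.2, the resulting European surfaces converge geometrically provided the trial models stay in $\mathcal A_\Lambda$.

This proviso can be removed with McShane's extension formula [19]. Let $\mathcal B$ be the Banach space of functions $u$ on $(0,1]\times\mathbb R$ with $\|u\|<\infty$. For $u\in\mathcal B$ define, pointwise,
$$
\hat\Pi(u)=\inf_{a\in\mathcal A_\Lambda}\big(\Pi_a+\kappa\|u-E_a\|\,\rho\big).
$$

**Corollary 7.2.** *For any $A,u_0\in\mathcal B$, the sequence $u_{n+1}=A-\hat\Pi(u_n)$ converges to a limit $u$ which does not depend on $u_0$, and $\|u_n-u\|\le\kappa^n\|u_0-u\|$. A model $a\in\mathcal A_\Lambda$ has American prices $A$ if and only if it has European prices $u$. In that case*
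$$
a=\frac{u_t+\mu u_y+qu}{u_{yy}-u_y}\qquad(y\ne0).
$$

*Proof.* At each point, $\hat\Pi(u)/\rho$ is an infimum of nonnegative $\kappa$-Lipschitz functions of $u$. Hence $\hat\Pi$ maps $\mathcal B$ to itself and is $\kappa$-Lipschitz, and the iteration converges to the unique solution of $u+\hat\Pi(u)=A$. By (3.1), $\hat\Pi(E_a)=\Pi_a$. So $E_a$ is this solution if and only if $A_a=A$. The last formula is Dupire's. ∎

Whenever $u_n$ is the European surface of a model in $\mathcal A_\Lambda$, the next step of this iteration is the natural one described above.

### 7.3. Partially known volatility

Prices are needed only where the volatility is unknown.

**Corollary 7.3.** *Suppose that at each point of $(0,1]\times\mathbb R$, either $a_1=a_2$ or $A_1=A_2$. Then $a_1=a_2$ everywhere.*

*Proof.* With $v=y/t$,
$$
\frac{\mathcal D_{a_1}\rho}{\rho}=\lambda+\gamma v^2-a_1\big(\tfrac12-2\gamma v\big)^2+\frac{2\gamma a_1}t+(a_1+\mu)\big(\tfrac12-2\gamma v\big)+q .
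$$
We may assume that $8\Lambda\gamma\le1$ and that $\lambda$ is large, so that this is positive.

Suppose that $\|w\|>0$. For one choice of sign, $f=\pm w-\kappa\|w\|\rho$ has a positive supremum. It is attained, because $w\to0$ uniformly as $t\downarrow0$ and as $|y|\to\infty$. At a maximum point we have $\mathcal D_{a_1}f\ge0$. Hence $\mathcal D_{a_1}w\neq0$ there, and so $a_1\ne a_2$ by (2.6). By assumption, $A_1=A_2$ at this point. But then $|w|=|\Pi_1-\Pi_2|\le\kappa\|w\|\rho$, which contradicts $f>0$. Thus $w=0$, and $a_1=a_2$. ∎

In particular, if the volatility is known above $x_0$, then the American puts with strikes $K\le x_0$ determine it below $x_0$.

*Remark.* Several questions are not settled here. We do not know whether puts alone determine a time-dependent volatility below $x_0$ when it is unknown above $x_0$, as they do in the perpetual setting of [3, 12]. Corollary 7.2 reduces the existence of a model to the European problem, but it does not give explicit no-arbitrage inequalities for $A$. Discrete dividends, and irregular models of the kind constructed in [12], lie outside our assumptions.

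## Appendix: Proofs

### A.1. The reversed drift

*Proof of Lemma 2.2.* The forward equation has the form
$$
p_t=ap_{yy}+fp_y+gp,\qquad f=2a_y+a-\mu,\quad g=a_{yy}+a_y .
$$
Let $p^\eta$ be its solution with a centred normal initial density of variance $\eta\in(0,1]$. It is positive, and $p^\eta$ and $p^\eta_y$ are bounded and continuous up to $t=0$. Put $\varsigma=\sqrt a$ and $\phi=\varsigma p^\eta_y/p^\eta$. A direct calculation gives $\mathcal N\phi=0$, where
$$
\mathcal N\phi=\phi_t-a\phi_{yy}-(2\varsigma\phi+f)\phi_y-G\phi-\varsigma g_y,\qquad G=\varsigma_t/\varsigma-\varsigma\varsigma_{yy}+\varsigma(f/\varsigma)_y .
$$

Let $N\ge1$ be a constant which bounds $|f|$, $|G|$ and $|\varsigma g_y|$. Let $\vartheta(t)$ solve $\vartheta'=1+N\vartheta$ with $\vartheta(0)=\eta$. Then $\vartheta$ and $\vartheta'$ are bounded on $[0,1]$, uniformly in $\eta$. Choose constants $m_0,m_1>0$ such that, everywhere,
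$$
m_0\le\varsigma\le m_1,\qquad2\varsigma m_0\le1,\qquad2\varsigma m_1\ge\vartheta'+N\vartheta .
$$
Let $\Phi$ be a smooth convex function with $\Phi(x)=-m_1x$ for $x\le-1$ and $\Phi(x)=-m_0x$ for $x\ge1$. For a constant $R>0$, set
$$
\psi(t,y)=\vartheta^{-1/2}\Phi(x),\qquad x=y\vartheta^{-1/2}-R .
$$
Then, with $C$ independent of $R$ and $\eta$,
$$
\vartheta^{3/2}\mathcal N\psi\ge\tfrac12Rm_0-C+\Big\{-\tfrac12\vartheta'(\Phi+x\Phi')-2\varsigma\Phi\Phi'-N\vartheta|\Phi|\Big\}.
$$
For $x\ge1$ the expression in braces equals $m_0x(1-2\varsigma m_0)\ge0$. For $x\le-1$ it equals $m_1|x|(2\varsigma m_1-\vartheta'-N\vartheta)\ge0$. For $|x|\le1$ it is bounded. Hence $\mathcal N\psi\ge0$ if $R$ is large enough.

Since $\Phi$ is decreasing and $\Phi(x)\ge\max(-m_0x,-m_1x)$, we also have $\psi(0,y)\ge-\varsigma y/\eta=\phi(0,y)$. The function
$$
u=p^\eta(\phi-\psi)=\varsigma p^\eta_y-\psi p^\eta
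$$
is thus nonpositive at $t=0$. It grows at most linearly, and it satisfies
$$
u_t-au_{yy}-fu_y\le(g+G+2\varsigma\psi_y)u .
$$
The coefficients are bounded, so the maximum principle gives $u\le0$.

Let $\eta\downarrow0$. By (2.2) and interior estimates, $p^\eta\to p$ and $p^\eta_y\to p_y$ for $t>0$. In the limit $t\le\vartheta(t)\le Ct$, and we obtain
$$
\frac{p_y}p\le C\frac{y^-}t-c\frac{y^+}t+\frac C{\sqrt t}.
$$
The reflection $y\mapsto-y$ preserves the form of the equation, so also
$$
-\frac{p_y}p\le C\frac{y^+}t-c\frac{y^-}t+\frac C{\sqrt t}.
$$
The lemma follows from these two bounds. ∎

### A.2. The local estimate

*Proof of Lemma 6.1.* By reversing time if necessary, we may take the plus sign. We use the local $L^p$ theory for parabolic equations with a continuous leading coefficient and bounded lower order coefficients [18, Chapter VII]. It bounds the $W^{2,1}_4$ norm of a solution on a smaller rectangle by a constant times the sum of its $L^1$ norm and $\sup|F|$ on a larger one. The two rectangles may share a lateral side if the solution is continuous up to that side and vanishes on it. In one space dimension, the $W^{2,1}_4$ norm controls a Hölder norm of $u_y$.

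If $g(0)\ge2$, then $Q\cap O$ is empty.

If $-3<g(0)<2$, use the variable $x=y-g(t)$. This changes $\mathsf b$ by at most one, and $\mathsf a$ remains Lipschitz. The rectangle $(-1,1)\times(0,6)$ corresponds to a subset of $O$, while $Q\cap O$ corresponds to a subset of $(-\frac12,\frac12)\times(0,5)$. Since $u=0$ at $x=0$, the $L^1$ norm of $u$ on the larger rectangle is at most $6\iint_O|u_y|$. The boundary estimate gives the result.

If $g(0)\le-3$, then $(-1,1)\times(-2,2)\subset O$. Take $\chi\in C_c^\infty(-2,2)$ with integral one, and put $m(t)=\int u\chi\,dy$. The equation and an integration by parts give
$$
|m'(t)|\le C_L\Big(\int_{-2}^2|u_y|\,dy+\sup_O|F|\Big).
$$
Also, $|u(t,y)-m(t)|\le C\int_{-2}^2|u_y|\,dy$ for $|y|<2$. Hence the $L^1$ norm of $u-m(0)$ on this rectangle is at most $C_L(\iint_O|u_y|+\sup_O|F|)$. The interior estimate, applied to $u-m(0)$, completes the proof. ∎
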